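\documentclass[11pt]{amsart}
\usepackage[a4paper, top=3cm, bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,graphicx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cour}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\downtail}{\vcenter{\hbox{\rotatebox{90}{$\leftarrowtail$}}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}

\title[Manin triples for double Lie bialgebroids: a short proof]{Manin triples for double Lie bialgebroids via coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

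\begin{document}

\begin{abstract}
We give a short proof of Man\c{c}ur's theorem that the Drinfeld double identifies double Lie bialgebroids with LA-Manin triples. Each Dirac condition in the definition of an LA-Courant algebroid splits into two coisotropy conditions, and these are decided by computing Poisson brackets for a single Lie algebroid. Both directions of the theorem are obtained together, without triple vector bundles, CA-groupoids or graded manifolds.
\end{abstract}

\maketitle
\pagestyle{plain}

\tableofcontents

\section{Introduction}

The Drinfeld double turns a Lie bialgebra into a quadratic Lie algebra split into two Lagrangian subalgebras, and every such Manin triple arises in this way \cite{Dr}. By the work of Liu, Weinstein and Xu \cite{LWX}, the same holds for Lie bialgebroids, with Courant algebroids in place of quadratic Lie algebras. Man\c{c}ur \cite{Man} proved the corresponding statement for double Lie bialgebroids. The purpose of this paper is to give a simpler proof of her theorem.

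\vspace{1mm}

Bursztyn, Cabrera and del Hoyo \cite{BCH2} introduced double Lie bialgebroids as the objects obtained by differentiating a Poisson double groupoid twice. Such an object is a dual pair of double Lie algebroids,
\[
\begin{matrix}
\Omega & \Longrightarrow & H\\
\Downarrow & & \Downarrow\\
A & \Longrightarrow & M,
\end{matrix}
\qquad\qquad
\begin{matrix}
\Omega^* & \Longrightarrow & C^*\\
\Downarrow & & \Downarrow\\
A & \Longrightarrow & M,
\end{matrix}
\]
which is a Lie bialgebroid over $A$. The sum $\bA=\Omega\oplus_A\Omega^*$ is then a Courant algebroid over $A$ and a Lie algebroid over $H\oplus C^*$. Li-Bland \cite{LB} calls such a pair of structures an \emph{LA-Courant algebroid} when two submanifolds are Dirac structures: the graph $\gr(+_\bA)$ of the horizontal addition, and a relation $\Pi_\bA\subseteq T\bA\times T\bA$ encoding the horizontal bracket. Man\c{c}ur's theorem \cite[Theorem 4.10]{Man}, which is Theorem \ref{main} below, says that the doubles of double Lie bialgebroids are exactly the LA-Courant algebroids split into two LA-Dirac structures.

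\vspace{1mm}

The proof in \cite{Man} rests on the duality theory of triple vector bundles. It compares three reversal isomorphisms to compute the annihilator of $\Pi_\Omega$, and dualizes a morphism of triple vector bundles to characterize double Lie algebroids. The condition on $\gr(+_\bA)$ is deduced from the Manin triple theorem for CA-groupoids \cite{Man1}, and the converse uses a result of Li-Bland on the metric \cite[Proposition 5.1.1]{LB}. Earlier, Jotz Lean \cite{JL} had treated the case where $\Omega^*\Rightarrow A$ is trivial, and had shown that LA-Dirac structures are double Lie algebroids. Her work uses the description of LA-Courant algebroids by graded manifolds \cite{LB}, whose equations take a long computation to derive directly from $\Pi_\bA$ \cite[Appendix B]{JL0}.

\vspace{1mm}

Our proof uses the fact that the two halves of a Manin triple are Poisson manifolds. A Lagrangian subbundle that splits along them is Dirac exactly when its two summands are coisotropic. Whether $\Pi_\Omega$ is coisotropic depends only on the Lie algebroid $\Omega\Rightarrow H$ and the Poisson structure on its total space, so the second vector bundle structure drops out of the question. We write down equations for this relation, and their Poisson brackets turn out to be the identities defining a Lie bialgebroid. One of the same equations, applied to the pairing, shows when $\Pi_\bA$ is Lagrangian. The axioms on the two sides then match one by one.

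\vspace{2mm}

{\footnotesize
\def\arraystretch{1.6}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Drinfeld double} & \textbf{Intermediate condition} & \textbf{$\Omega$ and $\Omega^*$ are}\\ \hline
$\gr(+_\bA)$ Dirac & $\gr(+_\Omega)$, $\gr(+_{\Omega^*})$ coisotropic & vertical VB-algebroids\\ \hline
$\Pi_\bA$ Lagrangian & the pairing is a cocycle & dual horizontal VB-algebroids\\ \hline
$\Pi_\bA$ Dirac & $\Pi_\Omega$, $\Pi_{\Omega^*}$ coisotropic & double Lie algebroids\\ \hline
\end{tabular}
\end{center}
}

\vspace{2mm}

From \cite{Man} we keep the idea of splitting $\Pi_\bA$ and applying a version with support of \cite[Proposition 7.1]{LWX}. The treatment of double structures through their dual Poisson structures follows \cite{Mac2,BCH2}, and our coisotropy criterion is a dual form of a theorem of Mackenzie and Xu \cite{MX} (see Remark \ref{remMX}). The splitting and both criteria are proved here directly. We take for granted only the Liu--Weinstein--Xu correspondence and the standard facts recalled along with the definitions.

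\vspace{1mm}

In \S\ref{sec2} we review Manin triples and express the Dirac condition by coisotropy. In \S\ref{sec3} we recall double Lie bialgebroids and describe the duality of VB-algebroids by a cocycle condition. In \S\ref{sec4} we study the relation $\Pi$ and prove the theorem.

\subsection*{Notations} As in \cite{Man}, the arrows $\Rightarrow$ and $\rightarrowtail$ indicate Lie and Courant algebroids. Anchors are denoted by $\rho$ and Lie algebroid differentials by $d$. For a vector bundle $E\to N$, we regard functions on $N$ and sections of $E^*$ as basic and linear functions on $E$. If $B\subseteq E$ is a subbundle along a submanifold $S$, then $\Gamma(E;B)$ is the space of sections of $E$ whose restriction to $S$ lies in $B$. A bar reverses the sign of a Poisson structure, or of the pairing of a Courant algebroid.

\section{Review of Lie bialgebroids and their Manin triples}\label{sec2}

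The dual of a Lie algebroid $E\Rightarrow N$ carries the Poisson structure
\[
\{s,t\}=[s,t],\qquad \{s,f\}=\rho(s)f,\qquad \{f,g\}=0,
\]
where $s,t\in\Gamma(E)$ and $f,g\in C^\infty(N)$. Poisson structures of this form are called \textbf{linear}. A submanifold of a Poisson manifold is \textbf{coisotropic} if the functions vanishing on it are closed under the bracket. It suffices to test this on a family of such functions whose differentials span the conormal bundle.

The next lemma is well known, at least for $\mu=0$ (see \cite{We} and \cite[\S\S10.3--10.4]{Mac}). We write $\gr(+_E)=\{(e+e',e,e')\}\subseteq E^3$.

\begin{lemma}\label{coiso}
Let $E\to N$ be a vector bundle.
\begin{enumerate}
\item[(a)] A Poisson structure on $E$ is linear if and only if $\gr(+_E)$ is coisotropic in $E\times\overline E\times\overline E$.
\item[(b)] Suppose that $E$ is a Lie algebroid, $B\to S$ is a subbundle and $\mu\in\Gamma(B^*)$. Then
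\[
\ann_\mu(B):=\{\xi\in E^*|_S \,:\, \xi|_B=\mu\}
\]
is coisotropic in $E^*$ if and only if $B$ is a Lie subalgebroid and $d\mu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Label the factors $0,1,2$. The graph is cut out by $f_0-f_1$, $f_0-f_2$ and $\alpha_0-\alpha_1-\alpha_2$, with $f$ basic and $\alpha$ linear. The brackets of these functions vanish on it exactly when all $\{f,g\}$ are zero, all $\{\alpha,f\}$ are constant on fibres, and all $\{\alpha,\beta\}$ are additive on fibres. This is linearity.

(b) Working locally, extend $\mu$ to a section of $E^*$. The submanifold is cut out by the basic functions $f$ vanishing on $S$ and the functions $s-\mu(s)$ with $s\in\Gamma(E;B)$. At a point $\mu+\nu$, where $\nu$ annihilates $B$, we have
\[
\{s-\mu(s),f\}=\rho(s)f,\qquad \{s-\mu(s),t-\mu(t)\}=\nu([s,t])-d\mu(s,t).
\]
These vanish for all $f,s,t,\nu$ exactly when $\rho(B)\subseteq TS$, the space $\Gamma(E;B)$ is closed under the bracket, and $d\mu$ vanishes on $B$.
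\end{proof}

\begin{definition}[\cite{MX,KS}]
Two Lie algebroids $E$ and $E^*$ form a \textbf{Lie bialgebroid} if the differential $d$ of $E$ is a derivation of the Schouten bracket on $\Gamma(\wedge^\bullet E^*)$. In that case $E$, with the linear Poisson structure dual to $E^*$, is called a \textbf{Poisson algebroid}.
\end{definition}

Poisson algebroids can equivalently be defined by asking that $\pi^\sharp:T^*E\to TE$ be a Lie algebroid morphism \cite{MX}, as is done in \cite{BCH2,Man}. Since the derivation property can be checked on generators, it amounts to the vanishing of
\begin{equation}\label{defects}
\begin{aligned}
\Delta_0(f,g)&:=[df,g]+[dg,f],\\
\Delta_1(\alpha,f)&:=d[\alpha,f]-[d\alpha,f]-[\alpha,df],\\
\Delta_2(\alpha,\beta)&:=d[\alpha,\beta]-[d\alpha,\beta]-[\alpha,d\beta],
\end{aligned}
\end{equation}
for all $f,g\in C^\infty(N)$ and $\alpha,\beta\in\Gamma(E^*)$. Our sign convention is $[\alpha,f]=\{\alpha,f\}$ and $[\beta\wedge\gamma,f]=[\gamma,f]\beta-[\beta,f]\gamma$.

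\begin{definition}
A \textbf{Courant algebroid} $\bE\rightarrowtail N$ is a vector bundle with a nondegenerate symmetric pairing, an anchor $\rho:\bE\to TN$ and a bracket on sections, such that each $\cour{s,\cdot}$ is a derivation of the bracket, $\cour{s,ft}=f\cour{s,t}+(\rho(s)f)t$, and
\begin{equation}\label{courant}
\pair{\cour{s,t},u}+\pair{t,\cour{s,u}}=\rho(s)\pair{t,u}=\pair{s,\cour{t,u}+\cour{u,t}}.
\end{equation}
A subbundle $K\to S$ is a \textbf{Dirac structure with support on} $S$ if it is Lagrangian ($K=K^\perp$), $\rho(K)\subseteq TS$, and $\Gamma(\bE;K)$ is closed under the bracket. A \textbf{Manin triple} $(\bE,L_1,L_2)$ is a decomposition $\bE=L_1\oplus L_2$ into Dirac structures supported on all of $N$.
\end{definition}

The theorem of Liu, Weinstein and Xu \cite{LWX} makes the sum $E\oplus E^*$ of a Lie bialgebroid into a Courant algebroid, its \textbf{Drinfeld double}, such that $(E\oplus E^*,E,E^*)$ is a Manin triple inducing the given Lie algebroids. Conversely, in any Manin triple the pairing identifies $L_2$ with $L_1^*$, and $(L_1,L_2)$ is a Lie bialgebroid with double $\bE$. We normalize the pairing by $\pair{e+\xi,e+\xi}=2\xi(e)$; the constant plays no role.

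Each half of a Manin triple is thus a Poisson manifold, being dual to the other half. Products of Manin triples give product Poisson structures, and replacing $\bE$ by $\overline\bE$ replaces each $L_i$ by $\overline{L_i}$. The following is the Poisson form of \cite[Proposition 7.1]{LWX} and \cite[Proposition 2.10]{Man}.

\begin{proposition}\label{split}
Let $(\bE,L_1,L_2)$ be a Manin triple, and let $K_i\subseteq L_i$ be subbundles along $S$ such that $K=K_1\oplus K_2$ is Lagrangian. Then $K$ is a Dirac structure with support on $S$ if and only if $K_i$ is coisotropic in $L_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
Since $K$ is Lagrangian, each $K_i$ is the annihilator of the other. By Lemma \ref{coiso}(b) with $\mu=0$, both are coisotropic if and only if both are Lie subalgebroids. This holds when $K$ is Dirac, because $K_i=K\cap L_i$.

Conversely, suppose that both are subalgebroids. Then $\rho(K)\subseteq TS$, so by \eqref{courant} the expression $\pair{\cour{s,t},u}|_S$ is totally skew on $\Gamma(\bE;K)=\Gamma(L_1;K_1)\oplus\Gamma(L_2;K_2)$. Among three sections taken from these summands, two belong to the same one. Placing those two inside the bracket shows that the expression is zero. Hence $\cour{s,t}|_S$ lies in $K^\perp=K$.
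\end{proof}

\section{Double structures over Lie algebroids}\label{sec3}

We use that a submanifold of a vector bundle which is invariant under all scalar multiplications is a subbundle \cite[Theorem 2.3]{GR}. A \textbf{double vector bundle} is a manifold $\Omega$ with two vector bundle structures, a horizontal one $\Omega\to H$ and a vertical one $\Omega\to A$, whose scalar multiplications commute. It admits a splitting $\Omega\simeq A\times_MH\times_MC$, where $C\to M$ is its core.

The vertical dual $\Omega^*\to A$ is a double vector bundle with sides $A$ and $C^*$ and core $H^*$. Its horizontal structure is determined by the requirement that the pairing
\[
\mu:\Omega\oplus_A\Omega^*\to\mathbb R,\qquad \mu(u,\psi)=\pair{\psi,u},
\]
be horizontally linear. In a splitting, $\mu\big((a,h,c),(a,\gamma,\eta)\big)=\gamma(c)+\eta(h)$. The horizontal dual $\Omega^\bullet\to H$ also fibres over $C^*$, and there is an isomorphism
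\begin{equation}\label{Z}
Z:\Omega^\bullet\to(\Omega^*)^\bullet,\qquad \pair{Z\phi,\psi}=\pair{\phi,u}-\pair{\psi,u}.
\end{equation}
Here $\phi$ and $\psi$ lie over the same point of $C^*$, and $u\in\Omega$ is any element for which the right-hand side is defined. See \cite[\S9.2]{Mac} for these facts.

\vspace{1mm}

A (horizontal) \textbf{VB-algebroid} is a double vector bundle with Lie algebroid structures $\Omega\Rightarrow H$ and $A\Rightarrow M$ for which the vertical projection, zero section, addition and scalar multiplications are Lie algebroid morphisms. It is enough to require this of the scalar multiplications. The sum $\Omega\oplus_A\Omega'$ of two VB-algebroids over $A$ is a VB-algebroid, and a Lie subalgebroid of $\Omega\times\Omega'$ \cite[Theorem 3.4.3 and Corollary 3.4.4]{BCH1}.

A Lie algebroid structure $\Omega\Rightarrow H$ defines a VB-algebroid if and only if the Poisson structure on $\Omega^\bullet$ is also linear over $C^*$ \cite{Mac2,GM}. The same holds for vertical VB-algebroids, with $\Omega^*$ in place of $\Omega^\bullet$. The \textbf{dual} of a horizontal VB-algebroid $\Omega$ is the VB-algebroid $\Omega^*\Rightarrow C^*$ over $A\Rightarrow M$ for which $Z$ is a Poisson map.

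\begin{lemma}\label{dual}
Let $\Omega$ and $\Omega^*$ carry arbitrary horizontal VB-algebroid structures over $A\Rightarrow M$. They are dual to each other if and only if $d\mu=0$ in the Lie algebroid $\Omega\oplus_A\Omega^*\Rightarrow H\oplus C^*$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{coiso}(b) to the subalgebroid $B=\Omega\oplus_A\Omega^*$ of $\Omega\times\Omega^*$. A pair $(\phi,\phi')\in\Omega^\bullet\times(\Omega^*)^\bullet$ over $(h,\gamma)\in H\oplus C^*$ belongs to $\ann_\mu(B)$ when
\[
\pair{\phi,u}+\pair{\phi',\psi}=\pair{\psi,u}\qquad\text{for all $(u,\psi)\in B$ over $(h,\gamma)$}.
\]
Varying the core component of $u$ shows that $\phi$ lies over $\gamma$, and by \eqref{Z} the condition then reads $\phi'=-Z\phi$, with the sign taken over $C^*$. So $\ann_\mu(B)$ is the graph of $-Z$, which is coisotropic if and only if $-Z$ is anti-Poisson. As multiplication by $-1$ reverses a linear Poisson structure, this means that $Z$ is Poisson. The same argument applies with $\Omega$ and $\Omega^*$ exchanged.
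\end{proof}

\begin{definition}[\cite{Mac2,BCH2}]\label{defdouble}
A \textbf{double Lie algebroid} is a double vector bundle $\Omega$ with a horizontal and a vertical VB-algebroid structure, such that the dual VB-algebroid $\Omega^*\Rightarrow C^*$ is a Poisson algebroid for the Poisson structure dual to $\Omega\Rightarrow A$. A \textbf{double Lie bialgebroid} is a pair of double Lie algebroids $(\Omega,\Omega^*)$ whose horizontal VB-algebroids are dual and whose vertical Lie algebroids form a Lie bialgebroid over $A$.
\end{definition}

\section{Manin triples for double Lie bialgebroids}\label{sec4}

\subsection{LA-Courant algebroids}

We first recall tangent lifts. A function $F$ on a manifold $P$ gives two functions on $TP$: its pullback, still written $F$, and $\dot F(V)=V(F)$. The tangent lift of a Poisson structure on $P$ is determined by
\begin{equation}\label{tan}
\{\dot F,\dot G\}=\{F,G\}\dot{\ },\qquad \{\dot F,G\}=\{F,G\},
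\end{equation}
where the right-hand sides are computed on $P$, together with the rule that pullbacks commute.

The tangent lift $T\bE\rightarrowtail TN$ of a Courant algebroid \cite{BZ} has as its pairing the derivative of the pairing of $\bE$. It is spanned by the sections $Ts$ and $s^\dagger$, for $s\in\Gamma(\bE)$, which correspond under the pairing to the functions $\dot F$ and $F$, where $F=\pair{s,\cdot}$. Their anchors are the complete and vertical lifts of $\rho(s)$, and
\[
\cour{Ts,Tt}=T\cour{s,t},\qquad \cour{Ts,t^\dagger}=\cour{s^\dagger,Tt}=\cour{s,t}^\dagger,\qquad \cour{s^\dagger,t^\dagger}=0.
\]
Hence a Manin triple $(\bE,L_1,L_2)$ lifts to a Manin triple $(T\bE,TL_1,TL_2)$. Comparison with \eqref{tan} shows that the Poisson structure on $TL_i$ is the tangent lift of the one on $L_i$.

\vspace{1mm}

Next, let $q:E\to N$ be a Lie algebroid. Let $\pi_{E^*}^\sharp:T^*E^*\to TE^*$ send the differential of $F$ to $\{F,\cdot\}$. Let $R:T^*E^*\to T^*E$ be the reversal isomorphism \cite[Theorem 5.5]{MX}; in a local trivialization it sends the covector $-p\,\mathrm dx+y\,\mathrm d\xi$ at $(x,\xi)$ to the covector $p\,\mathrm dx+\xi\,\mathrm dy$ at $(x,y)$. The relation $\Pi_E\subseteq TE\times TE$ is the dual of $\pi_{E^*}^\sharp\circ R^{-1}$. It consists of the pairs $(V,W)$, with $V\in T_eE$ and $Tq(W)=\rho(e)$, such that
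\begin{equation}\label{defPi}
\pair{\theta,V}=\langle\!\langle\pi_{E^*}^\sharp R^{-1}\theta,W\rangle\!\rangle\qquad\text{for all }\theta\in T_e^*E,
\end{equation}
where $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ is the derivative of the pairing of $E^*$ with $E$. For a VB-algebroid, $\gr(+)$ and $\Pi$ always refer to the horizontal structure.

\begin{definition}[\cite{LB,Man}]
An \textbf{LA-Courant algebroid} is a horizontal VB-algebroid with a vertical Courant algebroid structure,
\[
\begin{matrix}
\bA & \Longrightarrow & H_\bA\\
\downtail & & \downarrow\\
A & \Longrightarrow & M,
\end{matrix}
\]
such that $\gr(+_\bA)\subseteq\bA\times\overline\bA\times\overline\bA$ and $\Pi_\bA\subseteq T\bA\times\overline{T\bA}$ are Dirac structures with support. (The first condition says that $\bA$ is a \textbf{VB-Courant algebroid}.) An \textbf{LA-Dirac structure} is a Dirac structure supported on $A$ which is a double vector subbundle and a Lie subalgebroid of $\bA\Rightarrow H_\bA$. An \textbf{LA-Manin triple} is an LA-Courant algebroid with two complementary LA-Dirac structures.
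\end{definition}

\subsection{The relation of a Lie algebroid}

The relation $\Pi_E$ generalizes the canonical flip of $TTN$. It is familiar in geometric mechanics, as is its local form \eqref{local} below \cite{GGU,GG}.

\begin{lemma}\label{equations}
A pair $(V,W)\in T_eE\times T_{e'}E$ belongs to $\Pi_E$ if and only if $q(e)=q(e')$ and
\begin{equation}\label{eqs}
V(f)=df(e'),\qquad W(f)=df(e),\qquad V(\alpha)-W(\alpha)=-d\alpha(e,e')
\end{equation}
for all $f\in C^\infty(N)$ and $\alpha\in\Gamma(E^*)$. The relation $\Pi_E$ is a submanifold of dimension $\dim N+3\operatorname{rk}E$, and it projects onto $E\times_NE$.
\end{lemma}

\begin{proof}
In a local trivialization, let $c_x(y,y')$ be the bracket at $x$ of the constant sections $y$ and $y'$. Write $V=(x,y,\dot x,\dot y)$ and $W=(x',y',\dot x',\dot y')$. For $\theta=p\,\mathrm dx+\xi\,\mathrm dy$, the vector $\pi_{E^*}^\sharp R^{-1}\theta$ is $\big(x,\ \xi,\ \rho(y),\ p\circ\rho+\xi\circ c_x(y,\cdot)\big)$. Thus \eqref{defPi} reads
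\[
p(\dot x)+\xi(\dot y)=\xi(\dot y')+p(\rho(y'))+\xi(c_x(y,y'))\qquad\text{for all }p,\xi,
\]
and $\Pi_E$ is given by
\begin{equation}\label{local}
x'=x,\qquad \dot x=\rho(y'),\qquad \dot x'=\rho(y),\qquad \dot y-\dot y'=c_x(y,y').
\end{equation}
This is a graph over the variables $(x,y,y',\dot y')$. The two middle equations are the first two of \eqref{eqs}. When they hold and $x'=x$, Cartan's formula for $d\alpha$ gives $V(\alpha)-W(\alpha)+d\alpha(e,e')=\alpha\big(\dot y-\dot y'-c_x(y,y')\big)$.
\end{proof}

\begin{lemma}\label{sum}
For a VB-algebroid $\Omega$ over $A$, the relation $\Pi_\Omega$ is a subbundle of $T\Omega\times T\Omega\to TA\times TA$ along $\Pi_A$. For two VB-algebroids over $A$, we have $\Pi_{\Omega\oplus_A\Omega'}=\Pi_\Omega\oplus\Pi_{\Omega'}$. The same statements hold for $\gr(+_\Omega)$, as a subbundle of $\Omega^3\to A^3$ along $\gr(+_A)$.
\end{lemma}

\begin{proof}
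Pullback by a Lie algebroid morphism commutes with $d$, so by \eqref{eqs} its tangent map preserves $\Pi$. Applying this to the vertical scalar multiplications shows that $\Pi_\Omega$ is a subbundle. The projection and the zero section show that its base is $\Pi_A$. The inclusions and projections of the summands give the formula for the sum. Morphisms also preserve $\gr(+)$, so the same argument applies to it.
\end{proof}

The following computation is the main step of the proof. It involves no double structure.

\begin{proposition}\label{key}
A Lie algebroid $E\Rightarrow N$ with a linear Poisson structure is a Poisson algebroid if and only if $\Pi_E$ is coisotropic in $TE\times\overline{TE}$.
\end{proposition}

\begin{proof}
We mark functions on the second factor with a prime. A form $\omega\in\Gamma(\wedge^2E^*)$ is a function on $E\times_NE$; let $\widetilde\omega$ be any extension of it to $E\times E$. By Lemma \ref{equations}, $\Pi_E$ is cut out by the functions
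\[
f-f',\qquad r_f=\dot f-(df)',\qquad r_f'=\dot f'-df,\qquad m_\alpha=\dot\alpha-\dot\alpha'+\widetilde{d\alpha},
\]
and by \eqref{local} their differentials span its conormal bundle.

Write $X_F=\{F,\cdot\}$ for Hamiltonian vector fields on $E$. Functions pulled back from $E\times E$ commute with each other, and by \eqref{tan} the functions $\dot\alpha-\dot\alpha'$, $\dot f$ and $\dot f'$ act on them as $(X_\alpha,X_\alpha)$, $(X_f,0)$ and $(0,-X_f)$. These vector fields are tangent to $E\times_NE$, since $X_\alpha$ projects to $N$ and $X_f$ is vertical. Therefore the brackets of $f-f'$ with all the defining functions vanish on $\Pi_E$, and the other brackets do not depend, along $\Pi_E$, on the chosen extensions. Over $(e,e')\in E\times_NE$ we have
\[
\{\dot\alpha-\dot\alpha',\widetilde\omega\}=[\alpha,\omega](e,e'),\qquad \{\dot f,\widetilde\omega\}=[\omega,f](e'),
\]
as one sees by taking $\omega=\beta\wedge\gamma$ and $\widetilde\omega=\beta\gamma'-\gamma\beta'$.

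Now $\{r_f,r_g\}=0$. At a point $(V,W)\in\Pi_E$ over $(e,e')$, using \eqref{eqs} and the notation \eqref{defects}, we find
\begin{alignat*}{2}
\{r_f,r_g'\}&=[dg,f]+[df,g]&&=\Delta_0(f,g),\\
\{m_\alpha,r_f\}&=V([\alpha,f])-[\alpha,df](e')-[d\alpha,f](e')&&=\Delta_1(\alpha,f)(e'),\\
\{m_\alpha,m_\beta\}&=V([\alpha,\beta])-W([\alpha,\beta])+\big([\alpha,d\beta]-[\beta,d\alpha]\big)(e,e')&&=-\Delta_2(\alpha,\beta)(e,e').
\end{alignat*}
Exchanging the factors gives $\{r_f',r_g'\}=0$ and $\{m_\alpha,r_f'\}=\Delta_1(\alpha,f)(e)$. Every pair $(e,e')\in E\times_NE$ occurs, so $\Pi_E$ is coisotropic if and only if $\Delta_0$, $\Delta_1$ and $\Delta_2$ vanish.
\end{proof}

\begin{remark}\label{remMX}
A bundle map is a Lie algebroid morphism exactly when its dual relation is coisotropic. Up to the symmetry between $E$ and $E^*$, Proposition \ref{key} is therefore the dual form of \cite[Theorem 6.2]{MX}, which characterizes Lie bialgebroids by $\pi_{E^*}^\sharp\circ R^{-1}$ being a morphism. The criterion should be credited to Mackenzie and Xu, although the computation above does not rely on their result.
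\end{remark}

\subsection{The correspondence}

\begin{theorem}[Man\c{c}ur \cite{Man}]\label{main}
If $(\Omega,\Omega^*)$ is a double Lie bialgebroid, then its Drinfeld double $\Omega\oplus_A\Omega^*$ is an LA-Courant algebroid and $(\Omega\oplus_A\Omega^*,\Omega,\Omega^*)$ is an LA-Manin triple. Conversely, if $(\bA,L_1,L_2)$ is an LA-Manin triple and the pairing is used to identify $L_2$ with $L_1^*$, then $(L_1,L_2)$ is a double Lie bialgebroid.
\end{theorem}

\begin{proof}
Both directions take place in the following setting.
\begin{enumerate}
\item[$(*)$] The double vector bundles $\Omega$ and $\Omega^*$ are horizontal VB-algebroids over $A\Rightarrow M$, not assumed to be dual VB-algebroids, and they form a Lie bialgebroid over $A$. The sum $\bA=\Omega\oplus_A\Omega^*$ of these VB-algebroids carries the Courant structure of the Drinfeld double.
\end{enumerate}
A double Lie bialgebroid satisfies $(*)$ by definition. In an LA-Manin triple, the $L_i$ are VB-algebroids over $A$, the vertical addition $L_1\oplus_AL_2\to\bA$ is an isomorphism of VB-algebroids, and $\bA$ is the double of the Lie bialgebroid $(L_1,L_2)$ by \cite{LWX}. Since $\gr(+_\bA)$ is isotropic, the function $u\mapsto\pair{u,u}$ is horizontally additive, hence horizontally linear. Thus $L_2=L_1^*$ as double vector bundles, and $(*)$ holds with $\Omega=L_1$.

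Assume $(*)$. The two summands of $\bA$ are Dirac structures, double vector subbundles and horizontal subalgebroids. It therefore suffices to prove that $\bA$ is an LA-Courant algebroid if and only if $(\Omega,\Omega^*)$ is a double Lie bialgebroid. By Lemma \ref{sum},
\[
\gr(+_\bA)=\gr(+_\Omega)\oplus\gr(+_{\Omega^*}),\qquad \Pi_\bA=\Pi_\Omega\oplus\Pi_{\Omega^*},
\]
as subbundles along $\gr(+_A)$ and $\Pi_A$. Let $k$ be the rank of $\Omega\to A$. Passing from $A\Rightarrow M$ to $\bA\Rightarrow H\oplus C^*$ raises both the rank and the dimension of the base by $k$. So these subbundles have ranks $3k$ and $4k$, in Courant algebroids of ranks $6k$ and $8k$. Each is thus Lagrangian if and only if it is isotropic.

\vspace{1mm}

\emph{Step 1: $\gr(+_\bA)$ is Dirac if and only if $\Omega$ and $\Omega^*$ are vertical VB-algebroids.} The quadratic form of $\bA$ is $2\mu$, which is horizontally linear, so $\gr(+_\bA)$ is Lagrangian. By Proposition \ref{split}, it is Dirac if and only if $\gr(+_\Omega)$ and $\gr(+_{\Omega^*})$ are coisotropic. By Lemma \ref{coiso}(a), this means that the Poisson structures on $\Omega$ and $\Omega^*$ are horizontally linear. Equivalently, $\Omega^*\Rightarrow A$ and $\Omega\Rightarrow A$ are vertical VB-algebroids.

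\vspace{1mm}

\emph{Step 2: $\Pi_\bA$ is Lagrangian if and only if the horizontal VB-algebroids are dual.} Take $E=\bA$ and $\alpha=\mu$ in \eqref{eqs}. At a point $(V,W)\in\Pi_\bA$ over $(e,e')$, the quadratic form of $T\bA\times\overline{T\bA}$ equals
\[
\pair{V,V}-\pair{W,W}=2V(\mu)-2W(\mu)=-2\,d\mu(e,e').
\]
So $\Pi_\bA$ is isotropic if and only if $d\mu=0$, and Lemma \ref{dual} applies.

\vspace{1mm}

\emph{Step 3: when the conditions of Steps 1 and 2 hold, $\Pi_\bA$ is Dirac if and only if $\Omega$ and $\Omega^*$ are double Lie algebroids.} By Proposition \ref{split}, $\Pi_\bA$ is Dirac if and only if $\Pi_\Omega\subseteq T\Omega\times\overline{T\Omega}$ and $\Pi_{\Omega^*}\subseteq T\Omega^*\times\overline{T\Omega^*}$ are coisotropic. By Proposition \ref{key}, this means that $\Omega\Rightarrow H$ and $\Omega^*\Rightarrow C^*$ are Poisson algebroids. By Definition \ref{defdouble}, these are the conditions for $\Omega^*$ and $\Omega$, respectively, to be double Lie algebroids.

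\vspace{1mm}

The three steps together give the required equivalence.
\end{proof}

\begin{example}
Let $\Omega$ be a double Lie algebroid. Give $\Omega^*$ the dual horizontal structure, and the zero bracket and anchor over $A$. The Poisson structure on $\Omega$ is then zero, so the coisotropy conditions on $\gr(+_\Omega)$ and $\Pi_\Omega$ hold trivially, while those on $\gr(+_{\Omega^*})$ and $\Pi_{\Omega^*}$ restate the hypothesis on $\Omega$. We recover the LA-Courant algebroid that Jotz Lean \cite{JL} associates with a double Lie algebroid.
\end{example}

\end{document}
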